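\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{intthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{ex}[lem]{Example}
\newtheorem{disc}[lem]{Remark}
\newtheorem{notn}[lem]{Notation}
\newtheorem{fact}[lem]{Fact}
\newtheorem*{convention}{Convention}

\newcommand{\HH}{\operatorname{H}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\shift}{\mathsf{\Sigma}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\bbn}{\mathbb{N}}
\newcommand{\bbz}{\mathbb{Z}}
\newcommand{\ul}{\underline}
\newcommand{\wh}{\widehat}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\numberwithin{equation}{lem}

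\begin{document}

\title{Sharp Lifting Theorems for DG Modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the degrees in which self-extensions must vanish to guarantee that a DG module lifts, or lifts uniquely, along a finite free extension of DG algebras. Over Koszul complexes, no finiteness or boundedness hypotheses are needed. For infinite free extensions we show that the Na\"{\i}ve Lifting Conjecture is false.
\end{abstract}

\maketitle

\section*{Introduction}

\begin{convention}
In what follows, $R$ is a commutative ring that need not be noetherian, $A$ is a commutative DG $R$-algebra, and $\bbn=\{0,1,2,\dots\}$.
\end{convention}

Given a morphism of DG algebras $A\to B$, a \emph{quasi-lift} of a DG $B$-module $D$ is a DG $A$-module $C$ with $D\simeq B\otimes^{\mathbf L}_AC$. One expects self-extensions of $D$ to control the existence and uniqueness of $C$. For the quotient of a complete local ring by a regular sequence, this was established by Auslander, Ding, and Solberg~\cite{ADS} for finitely generated modules and by Yoshino~\cite{Y} for complexes. Nasseh and Sather-Wagstaff~\cite{NSW} passed to arbitrary sequences as follows.

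\begin{theorem*}
Let $K$ be the Koszul complex on a finite sequence $\ul t$ in $R$. Suppose that $R$ is noetherian and $\ul tR$-adically complete, and that the DG $K$-module $D$ has bounded below, degreewise finite homology.
\begin{enumerate}[\rm(a)]
\item The vanishing of $\Ext^2_K(D,D)$ implies that $D$ has a quasi-lift to $R$.
\item For $R$ local, the vanishing of $\Ext^1_K(D,D)$ implies that $D$ has, up to quasiisomorphism, at most one quasi-lift with degreewise finite homology.
\end{enumerate}
\end{theorem*}

Ishizuka~\cite{I} proved a version of (a) for finitely generated discrete modules over derived quotients. Other work has concentrated on free extensions $B=A\langle X_1,\dots,X_n\rangle$, of which $K$ is the case where all variables have degree $1$. Suppose that $n=1$ and $\Ext_B^{|X_1|+1}(D,D)=0$. When $|X_1|$ is odd, Nasseh and Yoshino~\cite{NY} lift $D\oplus\shift^{|X_1|}D$. When $|X_1|$ is even and $D$ is bounded below, Ono and Yoshino~\cite{OY} lift $D$, uniquely if $\Ext_B^{|X_1|}(D,D)=0$. For general $n$, the best result we know is due to Nasseh, Ono, and Yoshino~\cite{NOY1}. It says that a bounded below semi-free $D$ with $\Ext^i_B(D,D)=0$ for all $i\geq1$ is \emph{na\"{\i}vely liftable}, meaning that the multiplication map $B\otimes_AD\to D$ splits. (They assume that $A$ has divided powers, and they also treat polynomial extensions.) This makes $D$ a direct summand of a DG module that lifts.

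We lift $D$ itself, and we find the exact vanishing hypothesis. Set
$$\Gamma=\Big\{\textstyle\sum_{j=1}^n m_j(|X_j|-1)\ \Big|\ 0\neq(m_1,\dots,m_n)\in\bbn^n,\ m_j\leq1\text{ if $|X_j|$ is even}\Big\}.$$
A DG $A$-module $C$ is called \emph{$B$-complete} if $\Ext_A^*(Z,C)=0$ whenever $B\otimes_AZ$ is acyclic. When $B$ is a Koszul complex, or when $C$ is homologically bounded below, this is derived completeness with respect to the boundaries of the variables of degree~$1$; see Proposition~\ref{prop:complete}.

\begin{intthm}
Let $B=A\langle X_1,\dots,X_n\rangle$, and let $D$ be a DG $B$-module. If some variable has even degree, assume that $D$ is homologically bounded below.
\begin{enumerate}[\rm(a)]
\item If $\Ext_B^{\gamma+2}(D,D)=0$ for all $\gamma\in\Gamma$, then $D$ has a $B$-complete quasi-lift to $A$.
\item If $\Ext_B^{\gamma+1}(D,D)=0$ for all $\gamma\in\Gamma$, then all $B$-complete quasi-lifts of $D$ are quasiisomorphic.
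\item For every choice of degrees $|X_1|,\dots,|X_n|$, each of {\rm(a)} and {\rm(b)} becomes false if any one of its vanishing conditions is omitted, even if $\Ext^i_B(D,D)=0$ for all other $i\geq1$. If some degree is even, then {\rm(a)} is false without boundedness.
\end{enumerate}
Parts {\rm(a)} and {\rm(b)} also hold for polynomial extensions $A[X_1,\dots,X_n]$, with $\Gamma$ replaced by $\bbn$.
\end{intthm}

The three parts are Theorems~\ref{thm:exist}, \ref{thm:unique}, and~\ref{thm:sharp}. For a Koszul complex one has $\Gamma=\{0\}$. Hence \emph{over any commutative ring, every DG $K$-module $D$ with $\Ext^2_K(D,D)=0$ has a quasi-lift}. Moreover, part (b) of the theorem from~\cite{NSW} holds without the words ``local'' and ``bounded below''; see Corollary~\ref{cor:koszul}. For one even variable we recover the degrees found in~\cite{OY}. In the setting of the theorem from~\cite{NOY1}, we obtain a stronger conclusion and do not need $\Ext^1_B(D,D)$ to vanish.

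The remaining restriction is that $n$ is finite. The Na\"{\i}ve Lifting Conjecture~\cite[\S7]{NOY1} concerns free extensions $B=A\langle X_1,X_2,\dots\rangle$ with finitely many variables in each degree. It predicts that a bounded below semi-free DG $B$-module $N$ is na\"{\i}vely liftable if $\Ext^i_B(N,N\oplus B)=0$ for all $i\geq1$; see also the introduction of~\cite{NOY2}. In Theorem~\ref{thm:infinite} we disprove this, with $A$ an arbitrary field and $N$ degreewise finite. The conjecture was motivated by the Auslander--Reiten conjecture for commutative noetherian rings, for which one needs only the case where $B$ and $N$ are perfect over $A$. We do not settle that case.

Our method is to build a quasi-lift as the completed de Rham complex of a flat superconnection, in the sense of Quillen~\cite{Q} and Bismut and Lott~\cite{BL}. Several other ingredients have known sources. Ordinary connections are used in~\cite{NOY3} to characterize na\"{\i}ve liftability. The relation between completed de Rham complexes and adic completion is studied by Bhatt~\cite{Bh}. Removing obstructions one order at a time is the strategy of~\cite{ADS,NSW}. Our counterexample is an infinite tensor product of dualizing modules; finite products of this kind are studied by Altmann~\cite{Al}.

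Section~\ref{sec:dg} collects what we need about DG modules and completeness. Section~\ref{sec:conn} shows that flat connections yield quasi-lifts, and Section~\ref{sec:lift} constructs and compares them. The counterexamples are in Section~\ref{sec:ex}.

\section{DG Modules and Completeness}\label{sec:dg}

Complexes are graded homologically, and products and inverse limits are formed degree by degree. A commutative DG algebra is non-negatively graded and graded commutative, and its elements of odd degree square to zero.

\begin{fact}\label{fact:dg}
A DG $A$-module $F$ is \emph{semi-free} if it is the union of a chain of DG submodules $0=F^{(0)}\subseteq F^{(1)}\subseteq\cdots$ whose successive quotients are direct sums of suspensions of $A$. Then $\Hom_A(F,-)$ and $F\otimes_A-$ preserve quasiisomorphisms, and a quasiisomorphism of semi-free DG modules is a homotopy equivalence. Every DG module $C$ has a semi-free resolution $F\to C$. If $\HH_i(C)=0$ for $i<a$, then one can take $F_i=0$ for $i<a$. We write $\Ext^i_A(C,-)=\HH_{-i}(\Hom_A(F,-))$. Restriction along a quasiisomorphism of DG algebras preserves $\Ext$. See~\cite[\S6]{FHT}.
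\end{fact}

\begin{notn}\label{notn:B}
Through the end of Section~\ref{sec:lift}, the DG algebra $B$ is obtained from $A$ by successively adjoining variables $X_1,\dots,X_n$ of positive degree, where $t_j=\partial(X_j)$ is a cycle involving only the earlier variables; see~\cite{Av,T}. Variables of odd degree are exterior. There are two cases.
\begin{itemize}
\item In the \emph{free case} $B=A\langle X_1,\dots,X_n\rangle$, each even variable has divided powers $X_j^{(m)}$, with $X_j^{(a)}X_j^{(b)}=\binom{a+b}aX_j^{(a+b)}$ and $\partial(X_j^{(m)})=t_jX_j^{(m-1)}$. For odd variables we use the symbol $X_j^{(m)}$ with $m\leq1$. The set $\Gamma$ is as in the introduction.
\item In the \emph{polynomial case} $B=A[X_1,\dots,X_n]$, the even variables are polynomial variables, there is at least one of them, and $\Gamma=\bbn$.
\end{itemize}
The monomials in the variables form a basis of $B$ over $A$ that is finite in each degree. Ordering it by degree shows that $B$ is semi-free over $A$. Thus, $C$ is a quasi-lift of $D$ if and only if $B\otimes_AC\simeq D$.

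Let $\ul t$ be the sequence of those $t_j$ with $|X_j|=1$. It lies in $A_0=B_0$, and $\HH_0(B)=\HH_0(A)/\ul t\HH_0(A)$. We call a semi-free DG $B$-module \emph{admissible} if it is bounded below or all the variables are odd. Each $D$ in the Main Theorem has an admissible resolution.
\end{notn}

A filtration $L=L^0\supseteq L^1\supseteq\cdots$ is \emph{complete} if the map $L\to\varprojlim L/L^p$ is bijective.

\begin{lem}\label{lem:filt}
Let $L$ be a DG $A$-module with a complete filtration by DG submodules $L^p$, let $Z$ be a DG $A$-module, and fix $i\in\bbz$. If $\Ext^i_A(Z,L^p/L^{p+1})=0$ for all $p$, then $\Ext^i_A(Z,L)=0$. In particular, if every $L^p/L^{p+1}$ is acyclic, then so is $L$.
\end{lem}

\begin{proof}
We may assume that $Z$ is semi-free. The complexes $U^p=\Hom_A(Z,L^p)$ form a complete filtration of $U^0$ with quotients $\Hom_A(Z,L^p/L^{p+1})$. Given a cycle $z\in U^0$ of degree $-i$, choose elements $h_p\in U^p$ inductively so that $z-\partial(h_0+\dots+h_p)\in U^{p+1}$. Then $z=\partial(\sum_ph_p)$. For the last assertion take $Z=A$.
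\end{proof}

The next notions are Bousfield's~\cite{Bo}.

\begin{defn}\label{defn:Bcomplete}
A morphism $g$ of DG $A$-modules is a \emph{$B$-equivalence} if $B\otimes_Ag$ is a quasiisomorphism. A DG $A$-module $C$ is \emph{$B$-complete} if $\Ext^*_A(Z,C)=0$ for every DG $A$-module $Z$ such that $B\otimes_AZ$ is acyclic.
\end{defn}

\begin{fact}\label{fact:equiv}
A $B$-equivalence between $B$-complete DG modules is a quasiisomorphism. Indeed, its cone $Z$ is $B$-complete and $B\otimes_AZ$ is acyclic, so $\Ext^0_A(Z,Z)=0$.
\end{fact}

\begin{fact}\label{fact:derived}
An $A_0$-module $H$ is \emph{derived complete} if, for each member $t$ of $\ul t$, the endomorphism $(h_i)\mapsto(h_i-th_{i+1})$ of $H^{\bbn}$ is bijective. A DG $A$-module is \emph{derived complete} if its homology modules are; see~\cite[Tag 091N]{Stacks}.

Since $H\mapsto H^\bbn$ is exact, the class of derived complete modules is closed under kernels, cokernels, extensions, and products. It contains the modules killed by a power of $\ul tA_0$, and therefore the $\ul tA_0$-adically complete modules.

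Nakayama's Lemma holds in this class: if $H=\ul tH$, then $H=0$. To see this, pass to quotients of $H$ to reduce to the case $H=tH$ for a single $t$. Then every $h_0\in H$ extends to a sequence with $h_i=th_{i+1}$, and this sequence must be zero.
\end{fact}

\begin{lem}\label{lem:nak}
Let $C$ be a derived complete DG $A$-module.
\begin{enumerate}[\rm(a)]
\item If $C$ is homologically bounded below and $B\otimes_AC$ is acyclic, then $C$ is acyclic.
\item Assume that all the variables have degree $1$. If $\HH_i(B\otimes_AC)=0$, then $\HH_i(C)=0$. If $A_0$ is noetherian and $\ul tA_0$-adically complete and $\HH_i(B\otimes_AC)$ is finitely generated over $A_0$, then so is $\HH_i(C)$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) If $i$ is minimal with $\HH_i(C)\neq0$, then $\HH_i(B\otimes_AC)\cong\HH_i(C)/\ul t\HH_i(C)$, which is nonzero by Fact~\ref{fact:derived}.

(b) Set $C^0=C$, and let $C^j$ be the cone of multiplication by $t_j$ on $C^{j-1}$. Each $C^j$ is derived complete, and $C^n\cong B\otimes_AC$. With $H=\HH_i(C^{j-1})$, the module $H/t_jH$ embeds in $\HH_i(C^j)$. If $\HH_i(C^j)=0$, then $H=0$ by Nakayama's Lemma. If $A_0$ is noetherian and complete and $\HH_i(C^j)$ is finitely generated, then some map $A_0^r\to H$ is surjective modulo $t_j$. Its cokernel is derived complete, hence zero. Both claims follow by descending induction on $j$.
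\end{proof}

\section{Differential Forms and Flat Connections}\label{sec:conn}

To handle all the variables at once, we embed $B$ in an algebra of differential forms. This is a non-negatively graded associative DG $A$-algebra $(\Omega,\partial)$ with an additional grading $\Omega=\bigoplus_{p\geq0}\Omega^p$, called \emph{weight}, such that $\partial$ preserves weight and $\Omega^0=B$. It has a derivation $d$ of degree $-1$ that raises weight by $1$ and satisfies
$$d(A)=0,\qquad d^2=0,\qquad \partial d+d\partial=0.$$

\begin{notn}\label{notn:free}
In the free case, $\Omega$ is the de Rham algebra. It is obtained from the graded algebra $B$ by adjoining variables $T_j$ of weight $1$ and degree $|X_j|-1$, polynomial in even degree and exterior in odd degree. Define $d$ and extend $\partial$, as derivations, by
$$d(A)=0,\qquad d(X_j^{(m)})=T_jX_j^{(m-1)},\qquad d(T_j)=0,\qquad\partial(T_j)=-d(t_j).$$
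The maps $\partial^2$, $d^2$, and $\partial d+d\partial$ are derivations that vanish on $A$ and on the elements $X_j^{(m)}$ and $T_j$, so they are zero.
\end{notn}

\begin{notn}\label{notn:poly}
In the polynomial case, $\Omega$ is the algebra of noncommutative forms; see~\cite[\S\S1--2]{CQ}. Thus, $\Omega$ is the tensor algebra over $B$ of the DG bimodule $\Omega^1=\shift^{-1}J$, where $J$ is the kernel of the multiplication map $B\otimes_AB\to B$. The derivation $d$ is determined by $d^2=0$ and $d(b)=\shift^{-1}(1\otimes b-b\otimes1)$. For each $p\geq0$ there is a bijection
\begin{equation}\label{eq:univ}
(B/A)\otimes_A\Omega^p\to\Omega^{p+1},\qquad b\otimes\omega\mapsto d(b)\omega.
\end{equation}
\end{notn}

The set $\Gamma$ enters through the following lemma.

\begin{lem}\label{lem:ext}
Let $N$ be an admissible DG $B$-module, and fix $i\in\bbz$. If $\Ext_B^{\gamma+i}(N,N)=0$ for all $\gamma\in\Gamma$, then $\Ext^i_B(N,\Omega^p\otimes_BN)=0$ for all $p\geq1$.
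\end{lem}

\begin{proof}
In the free case, the monomials of length $p$ in the $T_j$ form a finite basis of $\Omega^p$ over $B$, and their degrees lie in $\Gamma$. Ordering them by degree gives a finite filtration of $\Omega^p\otimes_BN$ with quotients $\shift^\gamma N$, where $\gamma\in\Gamma$. Now use the equality $\Ext^i_B(N,\shift^\gamma N)=\Ext_B^{\gamma+i}(N,N)$.

In the polynomial case, $N$ is bounded below. The monomials in the elements $1\otimes X_j-X_j\otimes1$ form a basis of $B\otimes_AB$ over $B\otimes1$, and those of length at least $l$ span the DG ideal $J^l$. So $J^l$ lies in degrees $\geq l$, and $J^l/J^{l+1}$ is a symmetric DG bimodule with a finite basis. Refining the filtration by the $J^l$, we get a descending filtration of $\Omega^1$ by DG bimodules that is finite in each degree and has quotients $\shift^\gamma B$ with $\gamma\geq0$. Each step splits as a sequence of graded right $B$-modules. Hence, for a bounded below DG $B$-module $L$, the DG module $\Omega^1\otimes_BL$ has a complete filtration with quotients $\shift^\gamma L$. By Lemma~\ref{lem:filt}, the condition $\Ext_B^{\geq i}(N,L)=0$ implies $\Ext_B^{\geq i}(N,\Omega^1\otimes_BL)=0$. Induction on $p$, starting from $L=N$, finishes the proof.
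\end{proof}

\begin{defn}\label{defn:conn}
Let $N$ be a semi-free DG $B$-module. Set
$$\wh N=\prod_{p\geq0}\Omega^p\otimes_BN\qquad\text{and}\qquad\wh N^{\geq q}=\prod_{p\geq q}\Omega^p\otimes_BN,$$
and let $\epsilon\colon\wh N\to N$ be the projection. A \emph{connection} on $N$ is an operator $\nabla=\sum_{p\geq0}\nabla_p$ of degree $-1$ on $\wh N$ such that $\nabla_p$ acts factorwise and raises weight by $p$, the map $\nabla_0$ is the tensor product differential $\partial$, and
$$\nabla(\omega x)=(\partial+d)(\omega)x+(-1)^{|\omega|}\omega\nabla(x)\qquad\text{for $\omega\in\Omega$ and $x\in\wh N$.}$$
It is \emph{flat} if $\nabla^2=0$. In that case $(\wh N,\nabla)$ is a DG $A$-module and $\epsilon$ is a morphism of DG $A$-modules.
\end{defn}

\begin{disc}\label{disc:conn}
Connections exist: choose a basis of $N$, put $\nabla_1(\omega\otimes e)=d(\omega)\otimes e$ for each basis element $e$, and take $\nabla=\partial+\nabla_1$.

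The $\Omega$-linear operators that raise weight by $p$ are identified, by restriction to $N$, with the elements of the complex
$$U_p=\Hom_B(N,\Omega^p\otimes_BN).$$
Its differential is the graded commutator with $\partial$. For any connection, the operator $\nabla^2$ is $\Omega$-linear and has no component of weight $0$. Suppose that it has no components of weight less than $p$, where $p\geq1$, and let $r\in(U_p)_{-2}$ be its component of weight $p$. The weight $p$ part of the identity $\nabla\nabla^2=\nabla^2\nabla$ says that $r$ is a cycle. For each $h\in(U_p)_{-1}$ the operator $\nabla-h$ is a connection, and
$$(\nabla-h)^2=\nabla^2-(\nabla h+h\nabla)+h^2=r-\partial(h)+(\text{terms of weight}>p).$$
\end{disc}

The next result is the main step in the proof of the Main Theorem.

\begin{prop}\label{prop:descent}
Let $\nabla$ be a flat connection on an admissible DG $B$-module $N$, and set $M=(\wh N,\nabla)$.
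\begin{enumerate}[\rm(a)]
\item The morphism $\pi\colon B\otimes_AM\to N$ given by $b\otimes x\mapsto b\epsilon(x)$ is a quasiisomorphism.
\item The DG $A$-module $M$ is $B$-complete and derived complete. It is bounded below if $N$ is.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Either $B$ has finite rank over $A$, or the modules $\Omega^p\otimes_BN$ have a common lower bound. As the basis of $B$ is finite in each degree, in both situations we have
\begin{equation}\label{eq:prod}
B\otimes_AM=\prod_{p\geq0}B\otimes_A\Omega^p\otimes_BN,
\end{equation}
and likewise with $B/A$ in place of the first factor $B$. The map $\pi$ is surjective, so we must show that its kernel is acyclic.

\emph{The free case.} Let $\Omega'=B\otimes_A\Omega$, with the tensor product differential $\partial$ and with $d$ acting on the second factor. Then $B\otimes_AM$ is a DG module over $(\Omega',\partial+d)$. Write $T_j$ for $1\otimes T_j$, and set
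$$Y_j^{(m)}=\sum_{a+b=m}(-1)^aX_j^{(a)}\otimes X_j^{(b)},$$
where $m\leq1$ if $X_j$ is odd. These elements multiply by the same rules as the $X_j^{(m)}$, and
\begin{equation}\label{eq:Y}
\partial(Y_j^{(m)})=(1\otimes t_j-t_j\otimes1)Y_j^{(m-1)},\qquad d(Y_j^{(m)})=T_jY_j^{(m-1)}.
\end{equation}
The monomials $Y_1^{(a_1)}\cdots Y_n^{(a_n)}T_1^{b_1}\cdots T_n^{b_n}$ form a basis of $\Omega'$ over $B\otimes1$, since they are obtained from the monomial basis by a unitriangular change. Define the \emph{length} of such a monomial to be $\sum_j(a_j+b_j)$, and let $G^q$ be the span of those of length at least $q$. Then $G^qG^{q'}\subseteq G^{q+q'}$. Also, $G^1$ is the kernel of the map $\Omega'\to B$ that kills positive weights and multiplies in weight $0$. In particular, $G^1$ contains $1\otimes t_j-t_j\otimes1$ and $\partial(T_j)$. It follows from~\eqref{eq:Y} that each $G^q$ is an ideal stable under $\partial$ and $d$.

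Let $G^{q,p}$ be the weight $p$ part of $G^q$, and set $Q^{q,p}=G^{q,p}/G^{q+1,p}$. The two actions of $B$ on $Q^{q,p}$ agree. We claim that for $q\geq1$ the sequence of graded $B$-modules
\begin{equation}\label{eq:koszul}
0\to Q^{q,0}\xrightarrow{d}Q^{q,1}\xrightarrow{d}\cdots\xrightarrow{d}Q^{q,q}\to0
\end{equation}
is split exact. Indeed, it is obtained by extension of scalars from the length $q$ part of a tensor product of $n$ complexes over $\bbz$, the $j$th of which has the monomials $Y_j^{(a)}T_j^b$ as a basis. In that complex, $d$ pairs off the basis elements other than $1$: it sends $Y_j^{(1)}T_j^m$ to $T_j^{m+1}$ if $X_j$ is odd, and $Y_j^{(m+1)}$ to $T_jY_j^{(m)}$ if $X_j$ is even. So each factor is contractible in positive length, which proves the claim.

Using~\eqref{eq:prod}, filter $B\otimes_AM$ by
$$L^q=\prod_{p\geq0}G^{q,p}\otimes_BN.$$
Then $L^1=\ker\pi$. For $\omega\in G^q$ and $x\in N$, the differential of $\omega\otimes x$ is
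$$(\partial+d)(\omega)\otimes x+(-1)^{|\omega|}\omega\otimes\partial(x)+(-1)^{|\omega|}\sum_{p\geq1}\omega\cdot(1\otimes\nabla_p(x)).$$
This lies in $L^q$, and the last sum lies in $L^{q+1}$. Hence $L^q$ is a subcomplex, and $L^q/L^{q+1}$ is the total complex of the finite sequence of complexes obtained by applying $-\otimes_BN$ to~\eqref{eq:koszul}. That sequence is exact for $q\geq1$, so $L^q/L^{q+1}$ is acyclic.

If all the variables are odd, then $G^{q,p}=0$ for $q>p+n$. Otherwise $N$ is bounded below, and $G^{q,p}$ lies in degrees $\geq q-p$. Either way, the filtration on each factor of~\eqref{eq:prod} is finite in each degree. So the filtration $\{L^q\}$ is complete, and $L^1$ is acyclic by Lemma~\ref{lem:filt}.

\emph{The polynomial case.} Define $\iota\colon(B/A)\otimes_AM\to B\otimes_AM$ by $\iota(b\otimes x)=b\otimes x-1\otimes bx$. This map is injective. As a graded module, $\ker\pi$ is the direct sum of the image of $\iota$ and the subcomplex $1\otimes\wh N^{\geq1}$. The Leibniz rule for $\nabla$ gives
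$$\partial(\iota(b\otimes x))=\iota(\partial(b\otimes x))-1\otimes d(b)x.$$
Thus, up to signs, $\ker\pi$ is the cone of the map $\shift^{-1}(B/A)\otimes_AM\to\wh N^{\geq1}$ given by $b\otimes x\mapsto d(b)x$. This map is bijective by~\eqref{eq:univ} and~\eqref{eq:prod}, so $\ker\pi$ is acyclic.

(b) The DG $A$-submodules $\wh N^{\geq p}$ form a complete filtration of $M$ whose quotients are the DG $B$-modules $\Omega^p\otimes_BN$. If $B\otimes_AZ$ is acyclic, then
$$\Ext^*_A(Z,\Omega^p\otimes_BN)\cong\Ext^*_B(B\otimes_AZ,\Omega^p\otimes_BN)=0.$$
Lemma~\ref{lem:filt} shows that $M$ is $B$-complete. The homology of a DG $B$-module is killed by $\ul t$, so each $M/\wh N^{\geq p}$ is derived complete. The same then holds for $M$, by Fact~\ref{fact:derived} and the exact sequence
$$0\to M\to\prod_pM/\wh N^{\geq p}\to\prod_pM/\wh N^{\geq p}\to0.$$
The last assertion holds because $\Omega$ is non-negatively graded.
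\end{proof}

\section{Existence and Uniqueness of Quasi-lifts}\label{sec:lift}

We begin by comparing an arbitrary quasi-lift with those of Proposition~\ref{prop:descent}.

\begin{lem}\label{lem:compare}
Let $N$ be an admissible DG $B$-module, and let $C$ be a semi-free quasi-lift of $N$.
\begin{enumerate}[\rm(a)]
\item There are a flat connection $\nabla$ on $N$ and a $B$-equivalence $C\to(\wh N,\nabla)$.
\item If $\Ext_B^{\gamma+1}(N,N)=0$ for all $\gamma\in\Gamma$, then there is a $B$-equivalence $C\to(\wh N,\nabla)$ for every flat connection $\nabla$ on $N$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose a homotopy equivalence $B\otimes_AC\to N$, and let $g_0\colon C\to N$ be its restriction. By Proposition~\ref{prop:descent}(a), any morphism $g\colon C\to(\wh N,\nabla)$ with $\epsilon g=g_0$ is a $B$-equivalence. Composition with $g_0$ gives quasiisomorphisms
$$\rho\colon U_p=\Hom_B(N,\Omega^p\otimes_BN)\to V_p:=\Hom_A(C,\Omega^p\otimes_BN).$$

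(a) Suppose that $\nabla$ is a connection and that $g\colon C\to\wh N$ is an $A$-linear map of degree $0$ with $\epsilon g=g_0$. Assume that neither $\nabla^2$ nor $e=\nabla g-g\partial$ has components of weight less than $p$. For $p=1$ this holds with any connection and $g=g_0$. Let $r\in(U_p)_{-2}$ and $e_p\in(V_p)_{-1}$ be the components of weight $p$ of $\nabla^2$ and $e$. Then $r$ is a cycle by Remark~\ref{disc:conn}, and the identity $\nabla e+e\partial=\nabla^2g$ gives $\partial(e_p)=\rho(r)$.

As $\HH(\rho)$ is injective, we have $r=\partial(h)$ for some $h\in(U_p)_{-1}$. Then $e_p-\rho(h)$ is a cycle. As $\HH(\rho)$ is surjective, we can add a cycle to $h$ to arrange that $e_p-\rho(h)=\partial(f)$ for some $f\in(V_p)_0$. Replace $(\nabla,g)$ by $(\nabla-h,g-f)$. The new components of weight $p$ are
$$r-\partial(h)=0\qquad\text{and}\qquad e_p-\rho(h)-\partial(f)=0,$$
so our assumption now holds with $p+1$ in place of $p$. This step changes $\nabla$ and $g$ only in weight $p$. Hence the process converges to a pair with $\nabla^2=0$ and $\nabla g=g\partial$.

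(b) Run the same induction from the given flat connection. Now $r=0$, so $e_p$ is a cycle. It is a boundary, because $\HH_{-1}(V_p)\cong\Ext^1_B(N,\Omega^p\otimes_BN)=0$ by Lemma~\ref{lem:ext}. We can therefore take $h=0$ at every step, which leaves $\nabla$ unchanged.
\end{proof}

The next two theorems, applied to an admissible resolution of $D$, are parts (a) and (b) of the Main Theorem, in both the free and the polynomial case.

\begin{thm}\label{thm:exist}
For an admissible DG $B$-module $N$, the following are equivalent.
\begin{enumerate}[\rm\quad(i)]
\item $N$ has a quasi-lift to $A$.
\item $N$ has a flat connection.
\item $N$ has a $B$-complete quasi-lift to $A$.
\end{enumerate}
These conditions hold if $\Ext_B^{\gamma+2}(N,N)=0$ for all $\gamma\in\Gamma$.
\end{thm}

\begin{proof}
Lemma~\ref{lem:compare}(a) gives (i)$\implies$(ii), Proposition~\ref{prop:descent} gives (ii)$\implies$(iii), and (iii)$\implies$(i) is clear.

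Under the vanishing hypothesis, Lemma~\ref{lem:ext} shows that $\HH_{-2}(U_p)=0$ for all $p\geq1$. Start with any connection $\nabla$. If $\nabla^2$ has no components of weight less than $p$, then its component of weight $p$ is a cycle, so it equals $\partial(h)$ for some $h\in(U_p)_{-1}$. By Remark~\ref{disc:conn}, the square of $\nabla-h$ has no components of weight less than $p+1$. These corrections converge to a flat connection.
\end{proof}

\begin{thm}\label{thm:unique}
Let $N$ be an admissible DG $B$-module with $\Ext_B^{\gamma+1}(N,N)=0$ for all $\gamma\in\Gamma$. If $C$ and $C'$ are $B$-complete quasi-lifts of $N$, then $C\simeq C'$.
\end{thm}

\begin{proof}
We may assume that $C$ and $C'$ are semi-free. Lemma~\ref{lem:compare}(a) provides a flat connection $\nabla$ and a $B$-equivalence $C\to M=(\wh N,\nabla)$. Lemma~\ref{lem:compare}(b) provides a $B$-equivalence $C'\to M$. Both maps are quasiisomorphisms, by Proposition~\ref{prop:descent}(b) and Fact~\ref{fact:equiv}.
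\end{proof}

\begin{disc}
A semi-free DG $B$-module $N$ that has a quasi-lift is na\"{\i}vely liftable. Indeed, $N$ is homotopy equivalent to some $B\otimes_AC$, whose multiplication map has the section $b\otimes c\mapsto b\otimes1\otimes c$. So the surjection $B\otimes_AN\to N$ has a section up to homotopy. Since $N$ has a basis, the homotopy lifts to $B\otimes_AN$, and the section can be corrected to a strict one. Thus, Theorem~\ref{thm:exist} contains~\cite[Main Theorem]{NOY1}.
\end{disc}

Next, we make $B$-completeness concrete. Note that derived completeness is automatic when there are no variables of degree $1$.

\begin{prop}\label{prop:complete}
Let $C$ be a DG $A$-module. Assume that $C$ is homologically bounded below or that all the variables have degree $1$. Then $C$ is $B$-complete if and only if it is derived complete.
\end{prop}

\begin{proof}
We may take $C$ to be semi-free, and bounded below in the first case. Then $N=B\otimes_AC$ is admissible. Lemma~\ref{lem:compare}(a) gives a $B$-equivalence $g\colon C\to M$, where $M$ has the properties in Proposition~\ref{prop:descent}(b). If $C$ is $B$-complete, then $g$ is a quasiisomorphism by Fact~\ref{fact:equiv}. If $C$ is derived complete, then $g$ is a quasiisomorphism by Lemma~\ref{lem:nak}, applied to its cone. In either case $C\simeq M$ has both properties.
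\end{proof}

Here is the resulting form of the theorem of Nasseh and Sather-Wagstaff.

\begin{cor}\label{cor:koszul}
Let $K$ be the Koszul complex on a finite sequence $\ul t$ in a commutative ring $R$, and let $D$ be any DG $K$-module.
\begin{enumerate}[\rm(a)]
\item If $\Ext^2_K(D,D)=0$, then $D$ has a derived complete quasi-lift $C$ to $R$, and $\HH_i(C)=0$ whenever $\HH_i(D)=0$.
\item If $\Ext^1_K(D,D)=0$, then all derived complete quasi-lifts of $D$ are quasiisomorphic.
\item Assume that $R$ is noetherian and $\ul tR$-adically complete and that each $\HH_i(D)$ is finitely generated. Then a quasi-lift $C$ of $D$ is derived complete if and only if each $\HH_i(C)$ is finitely generated.
\end{enumerate}
\end{cor}

\begin{proof}
Here $\Gamma=\{0\}$, and every semi-free DG $K$-module is admissible. Parts (a) and (b) follow from Theorems~\ref{thm:exist} and~\ref{thm:unique}, Proposition~\ref{prop:complete}, and Lemma~\ref{lem:nak}(b). In (c), one implication is Lemma~\ref{lem:nak}(b). The other holds because finitely generated $R$-modules are $\ul tR$-adically complete.
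\end{proof}

\section{Sharpness and the Na\"{\i}ve Lifting Conjecture}\label{sec:ex}

In this section $k$ is a field, $\otimes$ without a subscript is taken over $k$, and $(-)^\vee$ is the graded $k$-dual. We first prove part (c) of the Main Theorem.

\begin{thm}\label{thm:sharp}
Fix positive degrees $|X_1|,\dots,|X_n|$ and an element $\gamma\in\Gamma$. Each of the following occurs for some free extension $B=A\langle X_1,\dots,X_n\rangle$ and some DG $B$-module $N$.
\begin{enumerate}[\rm(a)]
\item $N$ is semi-free of rank two, $\Ext^i_B(N,N)=0$ for all positive $i\neq\gamma+2$, and $N$ has no quasi-lift.
\item $N$ is semi-free of rank two, $\Ext^i_B(N,N)=0$ for all positive $i\neq\gamma+1$, and $N$ has two $B$-complete quasi-lifts that are not quasiisomorphic.
\item Provided that some $|X_j|$ is even, $\Ext^i_B(N,N)=0$ for all $i\geq1$, and $N$ has no quasi-lift.
\end{enumerate}
\end{thm}

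\begin{proof}
Take symbols $s_j$ of degree $|X_j|-1$. Let $(R,\m)$ be the power series ring over $k$ in those of degree $0$. Let $S$ be obtained from $R$ by adjoining the others, as polynomial or exterior variables according to parity, with zero differential. Set
$$P=S\langle X_1,\dots,X_n\mid\partial(X_j)=s_j\rangle.$$
This is the tensor product of the Koszul complex on the variables of $R$ with one complex for each $s_j$ of positive degree. Each factor has homology $k$, so $\HH(P)=k$. By the definition of $\Gamma$, there is a nonzero monomial $\mu\neq1$ in the $s_j$ of degree $\gamma$.

(a) Let $A=S/\mu S$ and $B=A\langle X_1,\dots,X_n\rangle=P/\mu P$. The complex $\mu P$ lies in degrees $\geq\gamma$, and $\HH_\gamma(\mu P)=\mu R/\mu\m\cong k$. The map $\HH(\mu P)\to\HH(P)$ is zero. Therefore
$$\HH_0(B)=k,\qquad\HH_i(B)=0\text{ for }1\leq i\leq\gamma,\qquad\HH_{\gamma+1}(B)\cong k.$$
Choose a cycle $b$ generating $\HH_{\gamma+1}(B)$. Let $N=Bu\oplus Bv$ with $|u|=0$, $|v|=\gamma+2$, $\partial(u)=0$, and $\partial(v)=bu$. Then $\HH_i(N)=0$ for $i<0$ and for $1\leq i\leq\gamma+1$. The exact sequences
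$$\HH_{\gamma+2-i}(N)\to\Ext^i_B(N,N)\to\HH_{-i}(N)$$
give the required vanishing.

Suppose that $N$ has a quasi-lift. By Theorem~\ref{thm:exist} it has a flat connection $\nabla$. For degree reasons, $\nabla(u)=0$ and $\nabla(v)=\omega u$ for some $\omega\in\wh B=\prod_p\Omega^p$ with $\epsilon(\omega)=b$. Flatness says that $\omega$ is a cycle of $M=(\wh B,\partial+d)$. Since $\partial+d$ is a flat connection on $B$, Proposition~\ref{prop:descent} shows that the inclusion $A\to M$ is a $B$-equivalence and that $M$ is $B$-complete. Each $A_i$ is finitely generated over $R$, so $A$ is $B$-complete by Proposition~\ref{prop:complete}. Hence $A\to M$ is a quasiisomorphism, and the class of $b$ comes from $\HH_{\gamma+1}(A)$. However, every element of $A$ of positive degree has the form $\sum_js_ja_j$, which is the boundary of $\sum_jX_ja_j$ in $B$. This contradicts the choice of $b$.

(b) Let $A=S$ and $B=P$, and let $N=B\oplus\shift^{\gamma+1}B$. The required vanishing follows from $\HH(B)=k$. One quasi-lift is $C=A\oplus\shift^{\gamma+1}A$. Let $C'$ be the cone of the map $\shift^\gamma A\to A$ given by $\mu$. Since $\mu$ is a boundary in $B$, we also have $B\otimes_AC'\cong N$. Both $C$ and $C'$ are $B$-complete by Proposition~\ref{prop:complete}. They are not quasiisomorphic, because $\mu\HH_0(C')=0$ and $\mu\HH_0(C)\neq0$.

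(c) Let $A=k$, give $B$ the zero differential, and let $N=B^\vee$. By adjunction, $\Ext^i_B(N,N)$ is the dual of $N_i$, which is zero for $i\geq1$. If $C$ were a quasi-lift, then we would have $N\cong B\otimes\HH(C)$ as graded vector spaces. This is impossible, since $N$ is nonzero and bounded above, while $B$ is not bounded above.
\end{proof}

We now disprove the Na\"{\i}ve Lifting Conjecture. This also shows that the Main Theorem does not extend to infinitely many variables.

\begin{thm}\label{thm:infinite}
There are a free extension $B=k\langle X_1,X_2,\dots\rangle$ with finitely many variables in each degree and a non-negatively graded semi-free DG $B$-module $N$ with finitely many basis elements in each degree such that:
\begin{enumerate}[\rm(a)]
\item $\Ext^i_B(N,N)=0$ for all $i\geq1$;
\item $\Ext^i_B(N,B)=0$ for all $i\in\bbz$; and
\item $N$ is not a direct summand of a DG $B$-module that has a quasi-lift to $k$. In particular, $N$ is not na\"{\i}vely liftable to $k$.
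\end{enumerate}
\end{thm}

\begin{proof}
\emph{Construction.} For $r\geq1$ set
$$E_r=k[x_r,y_r]/(x_r,y_r)^2\quad\text{with $|x_r|=2r$ and $|y_r|=4r$},\qquad W_r=\shift^{4r}E_r^\vee.$$
The $E_r$-module $W_r$ has length three and needs two generators, so it has no nonzero free summand. Let $F_r$ be its minimal graded free resolution, viewed as a DG $E_r$-module by total degree, and set $V_r=F_r\otimes_{E_r}k$.

Each of $E_r$, $W_r$, $F_r$, and $V_r$ is non-negatively graded and degreewise finite dimensional. Each is one-dimensional in degree $0$ and vanishes in degrees $1,\dots,2r-1$. We may therefore form infinite tensor products of them, spanned by the tensors in which almost every factor is a fixed basis vector of degree $0$. In any given degree such a product agrees with a finite one. Set
$$E=\bigotimes_{r\geq1}E_r,\qquad W=\bigotimes_{r\geq1}W_r,\qquad F=\bigotimes_{r\geq1}F_r.$$
Then $E$ is a commutative DG algebra with zero differential, and $F\to W$ is a semi-free resolution over $E$ by the K\"unneth formula.

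Tate's process~\cite{T} gives a quasiisomorphism $B\to E$ as follows. Begin with divided power variables that are cycles and map to the elements $x_r$ and $y_r$. Since $x_r^2=y_r^2=0$, we may send their higher divided powers to $0$. The resulting morphism is surjective on homology and bijective in degree $0$. Then, for $i=1,2,\dots$, adjoin finitely many variables of degree $i+1$ to kill the kernel on $\HH_i$, and send them and their positive divided powers to $0$. Finally, list all the variables in order of degree.

Let $N\to W$ be a semi-free resolution over $B$. As $B$ and $W$ are non-negatively graded and degreewise finite dimensional, we can choose $N$ with the same properties. By Fact~\ref{fact:dg} we have
$$\Ext^i_B(N,N)\cong\Ext^i_E(W,W)\qquad\text{and}\qquad\Ext^i_B(N,B)\cong\Ext^i_E(W,E).$$

\emph{A formula for $\Ext$.} Let $L=\bigotimes_rL_r$ denote either $W$ or $E$. Since $L=L^{\vee\vee}$, adjunction shows that $\Ext^i_E(W,L)$ is dual to $\HH_i(F\otimes_EL^\vee)$. The projection $L_r\to k$ onto degree $0$ is $E_r$-linear, and its dual is an inclusion $k\to L_r^\vee$. Along these inclusions we have
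$$L^\vee=\varinjlim_s\,(L_1^\vee\otimes\cdots\otimes L_s^\vee)$$
as $E$-modules, where $E_r$ acts on the $s$th term through $k$ when $r>s$. Tensor products and homology commute with direct limits, so
\begin{equation}\label{eq:colim}
\HH(F\otimes_EL^\vee)\cong\varinjlim_s\Big(\bigotimes_{r\leq s}\HH(F_r\otimes_{E_r}L_r^\vee)\otimes\bigotimes_{r>s}V_r\Big).
\end{equation}
The transition from stage $r-1$ to stage $r$ applies, in the $r$th factor, the map $\theta_r\colon V_r\to\HH(F_r\otimes_{E_r}L_r^\vee)$ induced by $k\to L_r^\vee$.

(a) Take $L=W$. Then $L_r^\vee\cong\shift^{-4r}E_r$, so $\HH(F_r\otimes_{E_r}L_r^\vee)\cong\shift^{-4r}W_r=E_r^\vee$ lies in degrees $\leq0$. Consider a tensor of homogeneous elements at some stage of~\eqref{eq:colim}. For large $s$, all of its factors with index $r>s$ have degree $0$. Its image at stage $s$ thus lies in degrees $\leq0$. If the tensor has positive degree, this image is zero. So the direct limit vanishes in positive degrees.

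(b) Take $L=E$. The dual of $\theta_r$ is the map $\Ext_{E_r}(W_r,E_r)\to\Ext_{E_r}(W_r,k)$ on ordinary Ext-modules. Its domain is spanned by classes of homomorphisms to $E_r$ from $W_r$ and from the higher syzygies of $W_r$. None of these modules has a nonzero free summand, because the higher syzygies are killed by $(x_r,y_r)$. So every such homomorphism has image in $(x_r,y_r)$, and its composite with $E_r\to k$ is zero. Hence $\theta_r=0$ for all $r$, and the direct limit vanishes.

(c) Suppose that $N$ is a direct summand of a DG module quasiisomorphic to $B\otimes C$. Then $W=\HH(N)$ is a direct summand of the free $E$-module $E\otimes\HH(C)$. As $E$ is free over $E_1$, the $E_1$-module $W$ is projective. But it has the non-projective module $W_1$ as a direct summand, a contradiction.
\end{proof}

In Theorem~\ref{thm:infinite} the homology of $B$ is unbounded. Our last example shows that the conjecture also fails for the Tate resolution of a complete local ring, if the module is not required to be finitely generated.

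\begin{ex}
Let $Q=k[\![x,y,z]\!]$ and $R=Q/(x,y)^2$, and let $B=Q\langle X_1,X_2,\dots\rangle\to R$ be a Tate resolution. The ring $R[z^{-1}]$ is artinian, local, and not Gorenstein. Let $L$ be its dualizing module, and let $N\to L$ be a bounded below semi-free resolution over $B$.

The $R$-module $L$ is injective, so $\Ext^i_B(N,N)=0$ for $i\geq1$. Since $z$ is invertible on $L$, we have $\Ext_R^*(L,z^pR/z^{p+1}R)=0$ for all $p$. Lemma~\ref{lem:filt} then gives $\Ext_B^*(N,B)\cong\Ext_R^*(L,R)=0$.

If $N$ were na\"{\i}vely liftable to $Q$, then $L$ would be a direct summand of $R\otimes^{\mathbf L}_QL$ in the derived category of $R$. As $Q$ is regular, $L$ would have finite projective dimension over $R$, hence over $R[z^{-1}]$. This would force $R[z^{-1}]$ to be Gorenstein.
\end{ex}

\begin{thebibliography}{99}

\bibitem{Al} H.~Altmann, \emph{Semidualizing DG modules over tensor products}, arXiv:1411.6985.

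\bibitem{ADS} M.~Auslander, S.~Ding, and \O.~Solberg, \emph{Liftings and weak liftings of modules}, J. Algebra \textbf{156} (1993), 273--317.

\bibitem{Av} L.~L. Avramov, \emph{Infinite free resolutions}, Six lectures on commutative algebra, Progr. Math., vol.~166, Birkh\"auser, 1998, pp.~1--118.

\bibitem{Bh} B.~Bhatt, \emph{Completions and derived de Rham cohomology}, arXiv:1207.6193.

\bibitem{BL} J.-M. Bismut and J.~Lott, \emph{Flat vector bundles, direct images and higher real analytic torsion}, J. Amer. Math. Soc. \textbf{8} (1995), 291--363.

\bibitem{Bo} A.~K. Bousfield, \emph{The localization of spectra with respect to homology}, Topology \textbf{18} (1979), 257--281.

\bibitem{CQ} J.~Cuntz and D.~Quillen, \emph{Algebra extensions and nonsingularity}, J. Amer. Math. Soc. \textbf{8} (1995), 251--289.

\bibitem{FHT} Y.~F\'elix, S.~Halperin, and J.-C. Thomas, \emph{Rational homotopy theory}, Grad. Texts in Math., vol.~205, Springer, 2001.

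\bibitem{I} R.~Ishizuka, \emph{A higher algebraic approach to liftings of modules over derived quotients}, arXiv:2503.17964.

\bibitem{NOY1} S.~Nasseh, M.~Ono, and Y.~Yoshino, \emph{Na\"{\i}ve liftings of DG modules}, Math. Z. \textbf{301} (2022), 1191--1210.

\bibitem{NOY2} S.~Nasseh, M.~Ono, and Y.~Yoshino, \emph{Diagonal tensor algebra and na\"{\i}ve liftings}, arXiv:2309.05293.

\bibitem{NOY3} S.~Nasseh, M.~Ono, and Y.~Yoshino, \emph{Connections and na\"{\i}ve lifting of DG modules}, arXiv:2601.12550.

\bibitem{NSW} S.~Nasseh and S.~Sather-Wagstaff, \emph{Liftings and quasi-liftings of DG modules}, J. Algebra \textbf{373} (2013), 162--182.

\bibitem{NY} S.~Nasseh and Y.~Yoshino, \emph{Weak liftings of DG modules}, J. Algebra \textbf{502} (2018), 233--248.

\bibitem{OY} M.~Ono and Y.~Yoshino, \emph{A lifting problem for DG modules}, J. Algebra \textbf{566} (2021), 342--360.

\bibitem{Q} D.~Quillen, \emph{Superconnections and the Chern character}, Topology \textbf{24} (1985), 89--95.

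\bibitem{Stacks} The Stacks Project Authors, \emph{The Stacks project}, \url{https://stacks.math.columbia.edu}.

\bibitem{T} J.~Tate, \emph{Homology of Noetherian rings and local rings}, Illinois J. Math. \textbf{1} (1957), 14--27.

\bibitem{Y} Y.~Yoshino, \emph{The theory of L-complexes and weak liftings of complexes}, J. Algebra \textbf{188} (1997), 144--183.

\end{thebibliography}

\end{document}
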